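\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pmin}{P_{\min}}

\begin{document}

\title[Explicit Universal Entanglers]{Explicit Universal Entanglers of Nearly
Maximal Power via Seedless Extraction from Product States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every large dimension $d$ we construct an explicit unitary operator on
$\C^{d}\otimes\C^{d}$ which takes each product state to a state with
$\log d-O((\log\log d)^{2})$ ebits of entanglement. It has a circuit of size
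polynomial in $\log d$. The construction draws the random seed of an
uncertainty relation from the input itself, using only that the input is
unentangled. It also yields, for any number of parties, a circuit which takes
each product state to a state that is nearly maximally entangled across every
cut.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The minimum entangling power of a gate}

A unit vector $\Psi\in\C^{d'}\otimes\C^{d}$, where $d'\geq d$, has an
entanglement entropy $E(\Psi)$, namely the von Neumann entropy of either of its
reduced states. It vanishes exactly on product states, and its largest value is
$\log d$ (all logarithms are to base two). The entangling power of a unitary
operator $U$ on this space was introduced in \cite{ZZF} as an average over
product inputs. Our subject is its worst-case version, the \textit{minimum
entangling power}
\begin{equation*}
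\Pmin(U)=\min_{\|\psi\|=\|\phi\|=1}E\big(U(\psi\otimes\phi)\big).
\end{equation*}
If $\Pmin(U)>0$, so that no product state stays unentangled, then $U$ is called
a \textit{universal entangler}.

\subsection{Random gates and the problem of explicit construction}

Chen, Duan, Ji, Ying and Yu \cite{CDJYY} showed by a dimension count that
universal entanglers exist if and only if $d\geq3$ and $(d',d)\neq(3,3)$. They
left open the problem of finding one, and they asked how much entanglement such
a gate can guarantee. The second question was answered by Chen, Ji, Kribs, Zeng
and Zhang \cite{CJKZZ}. Building on the concentration estimates of \cite{HLW},
they proved that a Haar random gate satisfies
\begin{equation}
\Pmin(U)\geq\log d-O(1)  \label{haar}
\end{equation}
with high probability. They also treated weakly entangled inputs and systems of
many parties.

A Haar random gate has neither a short description nor a small circuit.
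Explicit universal entanglers were found by Klassen, Chen and Zeng \cite{KCZ}
for two bosons, where the inputs are the vectors $\psi\otimes\psi$. For
distinguishable systems, Mendes and Ramos \cite{MR} searched numerically in
dimensions $3\times4$ and $4\times4$, and recorded the general problem as open.
We know of no earlier explicit family for which $\Pmin$ has been shown to tend
to infinity.

Two things stand in the way.

\begin{itemize}
\item Product states span the whole space. Hence $U$ cannot send them all into
a highly entangled subspace.

\item The complex conjugate $\overline{U}$ has the same minimum entangling power
as $U$, and yet
\begin{equation}
\Pmin(U\otimes\overline{U})=0.  \label{conj}
\end{equation}
Indeed, if each party holds a maximally entangled state of its own two systems,
then the resulting product state is fixed by $U\otimes\overline{U}$ (cf.\
\cite{HW}). So a lower bound on $\Pmin$ which is unchanged by conjugation and
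adds up under tensor products is never positive.
\end{itemize}

\subsection{Nearly maximal power via seedless extraction}

We call a family of unitary operators \textit{explicit} if a deterministic
algorithm writes down circuits of one- and two-qubit gates for them, in time
polynomial in the number of qubits on which they act. A circuit may use
workspace qubits, provided that they begin and end in the state $|0\rangle$.
Thus the workspace contributes nothing to the output.

\begin{theorem}[Explicit universal entangler]
\label{main}There is an absolute constant $C$ with the following property. For
all integers $d'\geq d\geq4$ and $R\geq1$ there is an explicit unitary operator
$U$ on $\C^{d'}\otimes\C^{d}$ such that
\begin{equation*}
E(U\Psi)\geq\log d-C\log\log d\cdot\log(R\log d)
\end{equation*}
for every unit vector $\Psi$ of Schmidt rank at most $R$. In particular, for
$R=1$,
\begin{equation*}
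\Pmin(U)\geq\log d-C(\log\log d)^{2}.
\end{equation*}
\end{theorem}

The construction has two parts.

\subsubsection{\textbf{Flat states are easy to entangle}}

Suppose that the state of each party is \textit{flat}, meaning that a
measurement in the computational basis gives a nearly uniform outcome. Then a
layer of controlled phases makes the parties nearly maximally entangled. Fawzi,
Hayden and Sen \cite{FHS} constructed local gates $V_{z}$, indexed by a short
seed $z$, such that any given state is made flat on almost all of its qubits by
most of the $V_{z}$. What is missing is a seed which is uniform and independent
of the state. A unitary operator has no source of randomness other than its
input.

\subsubsection{\textbf{Drawing the seed from the input}}

We obtain the seed in three stages. First, a few qubits of two parties are
measured in a maximally entangled basis. On a product input no outcome $y$ is
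likely, although $y$ may be far from uniform. Next, $y$ selects one of a family
of nearly unbiased bases, in which both parties measure a larger register. A
state can be concentrated in only a bounded number of these bases, so even the
poor randomness of $y$ is enough to avoid the bad ones. The two outcomes have
entropy rate close to $1/2$, and they are independent apart from the small
amount of entanglement created in the first stage. Finally, Bourgain's
two-source extractor \cite{Bo} turns them into the seed $z$. Since the outcomes
are used only as controls, the whole procedure can be run coherently.

\subsection{Many parties}

One seed serves any number of parties. We then regard the flat qubits of each
party as a single element of a large binary field, and take the phases from a
Cauchy matrix over this field. All cuts are entangled at once.

\begin{theorem}[Universal entangler---many parties]
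\label{many}There is an absolute constant $C$ with the following property. Let
$k,n\geq2$ and $0<\varepsilon<1$, and suppose that
\begin{equation*}
m=n-\lceil C\log n\cdot\log(kn/\varepsilon)\rceil\geq1.
\end{equation*}
There is an explicit unitary operator $U$ on $k$ registers of $n$ qubits such
that, for every product state $\Psi=\psi_{1}\otimes\dots\otimes\psi_{k}$ and
every set $I$ of at most $k/2$ registers, the joint state of the last $m$ qubits
of the registers in $I$ in $U\Psi$ is within $\varepsilon$, in trace norm, of
the maximally mixed state.
\end{theorem}

With $\varepsilon=1/n$, the entanglement entropy between $I$ and its complement
is at least $|I|\,(n-O(\log n\cdot\log(kn)))$, by (\ref{entropy}) below. The
largest possible value is $|I|\,n$.

\subsection{Overlaps with product states}

A different choice of parameters makes the image of the set of product states
almost orthogonal to that set, with an exponentially small error.

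\begin{theorem}[Exponentially small overlaps]
\label{overlap}There is an absolute constant $c>0$ such that for all large $n$
there is an explicit unitary operator $U$ on two registers of $n$ qubits with
\begin{equation*}
|\langle\alpha\otimes\alpha'|U\Psi\rangle|^{2}\leq2^{-cn}
\end{equation*}
for all unit vectors $\alpha,\alpha'$ and all unit vectors $\Psi$ of Schmidt
rank at most $2^{cn}$.
\end{theorem}

\subsection{Results}

\begin{enumerate}
\item \textit{Universal entanglers.} Theorem \ref{main} solves the construction
problem of \cite{CDJYY} in all sufficiently large dimensions, with efficient
circuits and with minimum entangling power $(1-o(1))\log d$.

\item \textit{Weakly entangled inputs and many parties.} Theorems \ref{main}
and \ref{many} give explicit counterparts of the corresponding statements about
random gates in \cite{CJKZZ}.

\item \textit{Geometric entanglement.} Theorem \ref{overlap} gives an explicit
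gate whose outputs on product states all have min-entropy of entanglement
proportional to the number of qubits.

\item \textit{Failure of additivity.} By Theorem \ref{main} and (\ref{conj}),
there are two explicit gates, each of asymptotically maximal minimum entangling
power, whose tensor product has minimum entangling power zero.
\end{enumerate}

\begin{remark}
The results are asymptotic and say nothing about small dimensions such as
$3\times4$. We do not know whether an explicit gate can attain the bounded error
term of $(\ref{haar})$.
\end{remark}

\subsection{Structure of the paper}

Section \ref{prelim} states the two results on pseudorandomness that we quote,
together with some elementary tools. Section \ref{fields} introduces two
families of gates defined over binary fields. In Section \ref{entangler} we
assemble the entangler and prove the main estimate. Section \ref{bounds} derives
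the three theorems above, first for qubits and then in arbitrary dimension. The
lemmas are proved in Appendix \ref{proofs}.

\section{Uncertainty relations and extractors\label{prelim}}

\subsection{Notation}

A register and its Hilbert space are denoted by the same letter. A state is a
positive operator of trace one, and $[\xi]=|\xi\rangle\langle\xi|$ for any
vector $\xi$, normalized or not. We write $\|\cdot\|_{1}$ for the trace norm,
$\tau$ for a maximally mixed state and $H$ for the von Neumann entropy. The
symbol $\tr$ is the trace of an operator, and $\Tr$ is the trace from a binary
field to $\F_{2}$.

If $\rho$ is a state on $X\otimes X'$ and
$\|\tr_{X'}\rho-\tau\|_{1}\leq\varepsilon$, then
\begin{equation}
H(\rho)\geq(1-\varepsilon/2)\log\dim X-1-\log\dim X'.  \label{entropy}
\end{equation}
This combines the Araki--Lieb inequality
$H(\rho)\geq H(\tr_{X'}\rho)-H(\tr_{X}\rho)$ \cite{AL} with the
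Fannes--Audenaert inequality \cite{Au}.

\subsection{Metric uncertainty relations}

Let $W=J\otimes X$ be a register of $N$ qubits, where $X$ consists of $m$ of
them. For a state $\sigma$ on $W$, let $f(\sigma)\in[0,1]$ be the total
variation distance between the uniform distribution on $\{0,1\}^{m}$ and the
outcome of measuring $X$ in the computational basis.

\begin{definition}
An $(N,m,\ell,\delta)$-uncertainty relation is a family of unitary operators
$V_{z}$ on $W$, indexed by $z\in\{0,1\}^{\ell}$, such that every state $\sigma$
satisfies
\begin{equation*}
2^{-\ell}\sum_{z}f(V_{z}\sigma V_{z}^{\dagger})\leq\delta.
\end{equation*}
\end{definition}

By convexity it is enough to require this for pure states. The seed length
$\ell$ can always be increased, by ignoring the extra bits.

\begin{theorem}[Fawzi--Hayden--Sen]
\label{FHS}There are absolute constants $0<c_{0}<1<C_{0}$ such that for all
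large $N$ and all $2^{-c_{0}N}\leq\delta\leq1/2$ there is an
$(N,m,\ell,\delta)$-uncertainty relation with either of the following sets of
parameters:
\begin{enumerate}
\item $m\geq N-C_{0}\log(N/\delta)$ and $\ell\leq C_{0}\log N\cdot\log(N/\delta)$;

\item $m\geq c_{0}N$ and $\ell\leq C_{0}\log(N/\delta)$.
\end{enumerate}
In both cases a circuit for $V_{z}$ can be computed from $z$ in time polynomial
in $N$.
\end{theorem}

These are the ``message length optimized'' and the ``key optimized''
constructions of \cite[Section 2.4]{FHS}; see also \cite[Section 3.4]{Fa}.

\subsection{Two-source extractors}

\begin{theorem}[Bourgain \cite{Bo}, see \cite{Ra}]
\label{Bou}There is an absolute constant $0<\gamma<1/2$ such that for all $L$
and all $\ell\leq\gamma L$ there is a function
\begin{equation*}
\Ext:\{0,1\}^{L}\times\{0,1\}^{L}\rightarrow\{0,1\}^{\ell},
\end{equation*}
computable in polynomial time, with the following property. If $a$ and $b$ are
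independent, and neither takes any value with probability larger than
$2^{-(1/2-\gamma)L}$, then $\Ext(a,b)$ is within $2^{-\gamma L}$ of uniform in
total variation.
\end{theorem}

Throughout the paper we put
\begin{equation}
\eta=2^{-\gamma L/2},\qquad\theta=2^{-L/2}/\eta.  \label{eta}
\end{equation}
In this notation the threshold in Theorem \ref{Bou} is $\theta/\eta$ and the
error is $\eta^{2}$. We need the output to remain uniform when one of the inputs
is known. This follows from an argument of Barak, recorded in \cite{Ra}, which
we adapt to weights that are not normalized.

\begin{lemma}[Extraction with weights]
\label{weights}Let $p,p':\{0,1\}^{L}\rightarrow[0,\theta]$ each have sum at most
one. Let $g:\{0,1\}^{L}\times\{0,1\}^{\ell}\rightarrow[0,1]$ satisfy
$2^{-\ell}\sum_{z}g(a,z)\leq\delta$ for every $a$. Then
\begin{equation*}
\sum_{a,b}p(a)p'(b)\,g\big(a,\Ext(a,b)\big)\leq\delta+2^{\ell+1}\eta.
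\end{equation*}
The same bound holds with $g(b,\Ext(a,b))$ in place of $g(a,\Ext(a,b))$.
\end{lemma}

The proof is given in Appendix \ref{Pweights}.

\subsection{Polarization}

An estimate for product states extends to states of small Schmidt rank, at a
cost polynomial in the rank.

\begin{lemma}[Polarization]
\label{polar}\leavevmode
\begin{enumerate}
\item Let $\omega=\sum_{j=1}^{R}u_{j}\otimes v_{j}$, where $[u_{j}]\leq\rho$ and
$[v_{j}]\leq\rho'$ for all $j$. Then $[\omega]$ is a sum of $16R^{2}$ terms
$\zeta\cdot[u]\otimes[v]$ with $|\zeta|=1$, $[u]\leq\rho$ and $[v]\leq\rho'$.

\item If a seminorm on operators is at most $\varepsilon$ on all pure product
states, then it is at most $16R^{2}\varepsilon$ on all pure states of Schmidt
rank at most $R$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{Ppolar}.

\section{Gates over binary fields\label{fields}}

In this section we view a string of bits as one element of a finite field, by
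means of a basis over $\F_{2}$. Character sums in many binary variables then
become sums in a single variable.

\subsection{Cubic bases}

Identify $\{0,1\}^{L}$ with $\F_{2^{L}}$. For $y\in\F_{2^{L}}$ define a unitary
operator on $L$ qubits by
\begin{equation*}
F_{y}|x\rangle=2^{-L/2}\sum_{a\in\{0,1\}^{L}}(-1)^{\Tr(yx^{3})+a\cdot x}|a\rangle.
\end{equation*}
It is a diagonal sign followed by a Hadamard gate on each qubit.

Fix a state $\rho$ of $L$ qubits. We call $a$ \textit{heavy} for $y$ if
$\langle a|F_{y}\rho F_{y}^{\dagger}|a\rangle>\theta$, and we define the
projector
\begin{equation*}
\Pi_{y}=\sum_{a\text{ heavy for }y}F_{y}^{\dagger}|a\rangle\langle a|F_{y}.
\end{equation*}

\begin{lemma}[Few bad bases]
\label{cubic}If $\mathcal{Y}\subset\F_{2^{L}}$ and $2|\mathcal{Y}|\eta\leq1$,
then $\sum_{y\in\mathcal{Y}}\Pi_{y}\leq2$ as operators.
\end{lemma}

The proof is given in Appendix \ref{Pcubic}. Spreading estimates of this type
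are used in \cite{In, FHS} with a uniformly random basis. What matters for us is
that the bound does not grow with the number of bases.

\subsection{The Cauchy gate}

Consider $k$ registers $W_{i}=J_{i}\otimes X_{i}$ as in Section \ref{prelim},
and assume that $2^{m}\geq k$. Label the computational basis of each $X_{i}$ by
$\F_{2^{m}}$, and choose distinct elements $t_{1},\dots,t_{k}$ of this field.
The \textit{Cauchy gate} acts on $X_{1}\otimes\dots\otimes X_{k}$ by
\begin{equation*}
\Gamma|x_{1},\dots,x_{k}\rangle
=(-1)^{\Tr\sum_{i<j}x_{i}x_{j}/(t_{i}+t_{j})}|x_{1},\dots,x_{k}\rangle.
\end{equation*}
Phases of this kind define absolutely maximally entangled graph states (cf.\
\cite{He}). We shall apply them to arbitrary flat states.

Fix $I\subset\{1,\dots,k\}$, and write $W_{I}=J_{I}\otimes X_{I}$ for the tensor
product of the registers in $I$. For an operator $Y$ on $W_{I}$ and a basis
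vector $|x\rangle$ of $X_{I}$, let $Y_{x}=\langle x|Y|x\rangle$, an operator on
$J_{I}$. Put $\Delta(Y)=\sum_{x}Y_{x}\otimes|x\rangle\langle x|$.

\begin{definition}
The defect of $Y$ is
\begin{equation*}
\nu_{I}(Y)=\|Y-\Delta(Y)\|_{1}+\sum_{x}\big|\tr Y_{x}-2^{-m|I|}\tr Y\big|.
\end{equation*}
The defect of an operator on a larger system is that of its partial trace onto
$W_{I}$.
\end{definition}

The defect is a seminorm. Each of its two terms is at most $2\|Y\|_{1}$, and
therefore
\begin{equation}
\nu_{I}(Y)\leq4\|Y\|_{1}.  \label{four}
\end{equation}

\begin{lemma}[States of small defect]
\label{defect}For every state $\rho$ and every projector $\Pi$ on $W_{I}$,
\begin{equation*}
\|\tr_{J_{I}}\rho-\tau\|_{1}\leq\nu_{I}(\rho)\qquad\text{and}\qquad
\tr(\Pi\rho)\leq\nu_{I}(\rho)+2^{-m|I|}\operatorname{rank}\Pi.
\end{equation*}
\end{lemma}

\begin{lemma}[Entangling flat states]
\label{cauchy}If $|I|\leq k/2$, then for all states $\sigma_{i}$ on $W_{i}$,
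\begin{equation*}
\nu_{I}\big(\Gamma(\sigma_{1}\otimes\dots\otimes\sigma_{k})\Gamma^{\dagger}\big)
\leq8\sum_{i=1}^{k}f(\sigma_{i}).
\end{equation*}
\end{lemma}

These two lemmas are proved in Appendices \ref{Pdefect} and \ref{Pcauchy}.

\section{The entangler\label{entangler}}

\subsection{Bell bases}

For $s\leq s'$, the \textit{Bell basis} of $\C^{s}\otimes\C^{s'}$ is the
orthonormal basis
\begin{equation*}
\beta_{y}=\frac{1}{\sqrt{s}}\sum_{j=0}^{s-1}e^{2\pi\mathrm{i}y_{1}j/s}\,
|j\rangle\otimes|j+y_{2}\bmod s'\rangle,\qquad
y=(y_{1},y_{2})\in\mathbb{Z}/s\times\mathbb{Z}/s'.
\end{equation*}
If the first factor is the larger one, we exchange the roles of the factors.

The next lemma says that the outcome of a Bell measurement on a product state
avoids any small family of bad events on either side. It rests on the same
inequality that limits the local discrimination of maximally entangled states
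(cf.\ \cite{Na}).

\begin{lemma}[Bell measurement of a product state]
\label{bell}Let $s\leq s'$, and let $\psi\in\C^{s}\otimes\mathcal{H}$ and
$\phi\in\C^{s'}\otimes\mathcal{H}'$ be unit vectors with reduced states $\rho$
on $\mathcal{H}$ and $\rho'$ on $\mathcal{H}'$. Write
\begin{equation*}
\psi\otimes\phi=\sum_{y}\beta_{y}\otimes\omega_{y},\qquad
\omega_{y}\in\mathcal{H}\otimes\mathcal{H}'.
\end{equation*}
\begin{enumerate}
\item Each $\omega_{y}$ has the form $s^{-1/2}\sum_{j=0}^{s-1}u_{j}\otimes v_{j}$
with $[u_{j}]\leq\rho$ and $[v_{j}]\leq\rho'$.

\item Let $\Pi_{y}$ and $\Pi'_{y}$ be projectors on $\mathcal{H}$ and
$\mathcal{H}'$ with $\sum_{y}\Pi_{y}\leq2$ and $\sum_{y}\Pi'_{y}\leq2$. Put
$\widetilde{\omega}_{y}=((1-\Pi_{y})\otimes(1-\Pi'_{y}))\,\omega_{y}$. Then
\begin{equation*}
\sum_{y}\big\|[\omega_{y}]-[\widetilde{\omega}_{y}]\big\|_{1}\leq4/\sqrt{s}.
\end{equation*}
\end{enumerate}
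\end{lemma}

The proof is given in Appendix \ref{Pbell}. The projectors are allowed to depend
on $\psi$ and $\phi$.

\subsection{The construction}

Given $k\geq2$ and $0<\varepsilon<1$, set
\begin{equation}
r=\lceil2\log(32/\varepsilon)\rceil,\qquad q=2^{r},\qquad
\delta=\frac{1}{kq^{4}}.  \label{par1}
\end{equation}
Let $(V_{z})$ be an $(N,m,\ell,\delta)$-uncertainty relation with $2^{m}\geq k$,
and set
\begin{equation}
L=\Big\lceil\frac{2}{\gamma}\big(\ell+1+\log(1/\delta)\big)\Big\rceil.
\label{par2}
\end{equation}
By (\ref{eta}), this choice gives
\begin{equation}
2^{\ell+1}\eta\leq\delta,\qquad2q^{2}\eta\leq1,\qquad\ell\leq\gamma L,\qquad
q^{2}\leq2^{L}.  \label{par3}
\end{equation}

Party $i$ holds $n=r+L+N$ qubits, divided into a register $B_{i}$ of $r$ qubits,
a register $S_{i}$ of $L$ qubits and the register $W_{i}=J_{i}\otimes X_{i}$.
The registers $B_{i}$ and $S_{i}$ are idle for $i\geq3$. We label the $q^{2}$
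Bell vectors of $B_{1}\otimes B_{2}$ by distinct elements $y\in\F_{2^{L}}$, by
padding their binary labels with zeros. Define
\begin{align*}
U_{1}&=\sum_{y}[\beta_{y}]\otimes F_{y}\otimes F_{y}
&&\text{on }(B_{1}\otimes B_{2})\otimes S_{1}\otimes S_{2},\\
U_{2}&=\sum_{a,b}|a,b\rangle\langle a,b|\otimes V_{\Ext(a,b)}^{\otimes k}
&&\text{on }(S_{1}\otimes S_{2})\otimes W_{1}\otimes\dots\otimes W_{k}.
\end{align*}
Both are unitary, and the entangler is
\begin{equation}
U=\Gamma\,U_{2}\,U_{1}.  \label{U}
\end{equation}

\begin{lemma}[Circuits]
\label{circuit}If $(V_{z})$ is taken from Theorem \ref{FHS}, then $U$ is
explicit.
\end{lemma}

The proof is given in Appendix \ref{Pcircuit}.

\subsection{The main estimate}

\begin{theorem}[Bound on the defect]
\label{estimate}For every product state
$\Psi=\psi_{1}\otimes\dots\otimes\psi_{k}$ and every $I$ with $|I|\leq k/2$, the
operator $(\ref{U})$ satisfies
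\begin{equation*}
\nu_{I}([U\Psi])\leq\varepsilon.
\end{equation*}
\end{theorem}

\subsubsection{Proof of Theorem \ref{estimate}}

Let $\rho_{i}$ be the reduced state of $\psi_{i}$ on $S_{i}\otimes W_{i}$ for
$i=1,2$, and on $W_{i}$ for $i\geq3$. For an operator $Y$ on
$(S_{1}\otimes W_{1})\otimes(S_{2}\otimes W_{2})$ put
\begin{equation*}
\mu(Y)=\nu_{I}\big(\Gamma U_{2}\,(Y\otimes\rho_{3}\otimes\dots\otimes\rho_{k})\,
U_{2}^{\dagger}\Gamma^{\dagger}\big).
\end{equation*}
This is a seminorm, and $\mu(Y)\leq4\|Y\|_{1}$ by (\ref{four}).
\smallskip

\textbf{Step 1.} \textit{Removing the heavy outcomes.} Expand
$\psi_{1}\otimes\psi_{2}=\sum_{y}\beta_{y}\otimes\omega_{y}$. The gate $U_{1}$
replaces $\omega_{y}$ by $(F_{y}\otimes F_{y})\omega_{y}$. The later gates do
not touch $B_{1}\otimes B_{2}$, and this system is traced out in the definition
of $\nu_{I}$. Since the $\beta_{y}$ are orthonormal, we get
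\begin{equation*}
\nu_{I}([U\Psi])=\mu\Big(\sum_{y}[(F_{y}\otimes F_{y})\omega_{y}]\Big).
\end{equation*}
Let $\Pi_{y}$ and $\Pi'_{y}$ be the projectors on the heavy outcomes of the
states $\tr_{W_{1}}\rho_{1}$ and $\tr_{W_{2}}\rho_{2}$. By Lemma \ref{cubic} and
(\ref{par3}), they satisfy the hypothesis of Lemma \ref{bell}(2). Put
$G_{y}=F_{y}(1-\Pi_{y})$ and $G'_{y}=F_{y}(1-\Pi'_{y})$. Then
\begin{equation}
\nu_{I}([U\Psi])\leq\frac{16}{\sqrt{q}}
+\sum_{y}\mu\big([(G_{y}\otimes G'_{y})\omega_{y}]\big).  \label{step1}
\end{equation}
\smallskip

\textbf{Step 2.} \textit{Passing to independent sources.} Fix $y$. The vector
$\omega_{y}$ is entangled in general. However, by Lemma \ref{bell}(1) and Lemma
\ref{polar}(1), the operator $q\,[\omega_{y}]$ is a sum of $16q^{2}$ terms
$\zeta\cdot[u]\otimes[v]$ with $|\zeta|=1$, $[u]\leq\rho_{1}$ and
$[v]\leq\rho_{2}$. Hence
\begin{equation}
\mu\big([(G_{y}\otimes G'_{y})\omega_{y}]\big)
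\leq16q\,\max_{u,v}\mu\big([G_{y}u]\otimes[G'_{y}v]\big),  \label{step2}
\end{equation}
where the maximum is over such $u$ and $v$. Expand
\begin{equation*}
G_{y}u=\sum_{a}\sqrt{p(a)}\,|a\rangle\otimes\chi_{a},\qquad
G'_{y}v=\sum_{b}\sqrt{p'(b)}\,|b\rangle\otimes\chi'_{b},
\end{equation*}
with unit vectors $\chi_{a}\in W_{1}$ and $\chi'_{b}\in W_{2}$. If $a$ is heavy
for $y$, then $\langle a|G_{y}=0$ and $p(a)=0$. Otherwise
$\langle a|G_{y}=\langle a|F_{y}$, and $[u]\leq\rho_{1}$ gives
\begin{equation*}
p(a)\leq\langle a|F_{y}(\tr_{W_{1}}\rho_{1})F_{y}^{\dagger}|a\rangle\leq\theta.
\end{equation*}
Moreover $\sum_{a}p(a)\leq\|u\|^{2}\leq1$. The same holds for $p'$. Thus $p$ and
$p'$ satisfy the hypothesis of Lemma \ref{weights}.
\smallskip

\textbf{Step 3.} \textit{Extraction.} The gate $U_{2}$ uses
$S_{1}\otimes S_{2}$ only as a control, and this system is also traced out.
Therefore $\mu([G_{y}u]\otimes[G'_{y}v])$ is the defect of
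\begin{equation*}
\sum_{a,b}p(a)p'(b)\,\Gamma\Big([V_{z}\chi_{a}]\otimes[V_{z}\chi'_{b}]\otimes
\bigotimes_{i\geq3}V_{z}\rho_{i}V_{z}^{\dagger}\Big)\Gamma^{\dagger},
\qquad z=\Ext(a,b).
\end{equation*}
By Lemma \ref{cauchy}, this defect is at most
\begin{equation*}
8\sum_{a,b}p(a)p'(b)\Big(f([V_{z}\chi_{a}])+f([V_{z}\chi'_{b}])
+\sum_{i\geq3}f(V_{z}\rho_{i}V_{z}^{\dagger})\Big).
\end{equation*}
Each of the $k$ terms in the bracket is a function of $z$ and of \textit{at most
one} of $a$ and $b$. When that variable is fixed, the average of the term over a
uniform $z$ is at most $\delta$, by the uncertainty relation. Lemma
\ref{weights} and (\ref{par3}) now give
\begin{equation}
\mu\big([G_{y}u]\otimes[G'_{y}v]\big)\leq8k(\delta+2^{\ell+1}\eta)\leq16k\delta.
\label{step3}
\end{equation}

There are $q^{2}$ values of $y$. Combining (\ref{step1}), (\ref{step2}) and
(\ref{step3}) with (\ref{par1}), we obtain
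\begin{equation*}
\nu_{I}([U\Psi])\leq\frac{16}{\sqrt{q}}+256\,kq^{3}\delta
=\frac{16}{\sqrt{q}}+\frac{256}{q}
\leq\frac{\varepsilon}{2}+\frac{\varepsilon^{2}}{4}\leq\varepsilon.
\end{equation*}
Theorem \ref{estimate} is proved.

\section{Bounds on the entanglement of the output\label{bounds}}

\subsection{The case of qubits}

Here it remains only to choose the parameters.

\subsubsection{Proof of Theorem \ref{many}}

Put $\lambda=\log n\cdot\log(kn/\varepsilon)$. Define $r$ and $\delta$ by
(\ref{par1}), so that $\log(1/\delta)=O(\log(k/\varepsilon))$. Take
$\ell=\lceil C_{0}\log n\cdot\log(n/\delta)\rceil$, define $L$ by (\ref{par2}),
and put $N=n-r-L$. Then $r+L=O(\lambda)$, with an absolute implied constant.

The hypothesis $m\geq1$ implies $n\geq C\lambda$. If $C$ is large enough, then
$N$ is large, $N\geq n/2$ and $\delta\geq2^{-c_{0}N}$. Theorem \ref{FHS}(1)
supplies an $(N,m_{0},\ell,\delta)$-uncertainty relation with
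$m_{0}\geq n-O(\lambda)$. Again for large $C$ we have $m_{0}\geq m$ and
$m_{0}\geq n/2\geq\log k$, so the construction applies. Place $X_{i}$ last in
the $i$-th register. By Theorem \ref{estimate} and Lemma \ref{defect}, the
reduced state of $U\Psi$ on $X_{I}$ is within $\varepsilon$ of $\tau$. The same
then holds for the last $m$ qubits of the registers in $I$. The gate is explicit
by Lemma \ref{circuit}.

\subsubsection{Proof of Theorem \ref{overlap}}

Take $k=2$ and $\varepsilon=2^{-c_{1}n}$, where $c_{1}>0$ is a small constant.
Define $r$ and $\delta$ by (\ref{par1}), take
$\ell=\lceil C_{0}\log(n/\delta)\rceil$, define $L$ by (\ref{par2}), and put
$N=n-r-L$. Both $r+L$ and $\log(1/\delta)$ are $O(c_{1}n+\log n)$. So for small
$c_{1}$ and large $n$ we have $r+L\leq c_{0}n/4$ and $\delta\geq2^{-c_{0}N}$.
Theorem \ref{FHS}(2) supplies an uncertainty relation with $m\geq c_{0}n/2$.

Let $\Psi$ have Schmidt rank at most $R$, and let $\rho$ be the reduced state of
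$U\Psi$ on $W_{1}$. Theorem \ref{estimate} and Lemma \ref{polar}(2) give
$\nu_{\{1\}}(\rho)\leq16R^{2}\varepsilon$. A unit vector
$\alpha\in B_{1}\otimes S_{1}\otimes W_{1}$ satisfies $[\alpha]\leq1\otimes\Pi$,
where $\Pi$ projects on the support of its reduced state on $W_{1}$. This
projector has rank at most $2^{r+L}$. By Lemma \ref{defect},
\begin{equation*}
|\langle\alpha\otimes\alpha'|U\Psi\rangle|^{2}\leq\tr(\Pi\rho)
\leq16R^{2}\,2^{-c_{1}n}+2^{-c_{0}n/4}.
\end{equation*}
The theorem follows with $c=\min(c_{1}/4,\,c_{0}/5)$.

\subsection{The general case}

A space of arbitrary dimension need not factor as a tensor product, and an input
may lie entirely in the part left over after a register of qubits has been split
off. We handle the first difficulty by a direct sum decomposition, and the
second by one more Bell measurement.

\subsubsection{Proof of Theorem \ref{main}}

Set
\begin{equation*}
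\varepsilon_{1}=\frac{1}{16R^{2}\log d},\qquad
s=\Big\lceil\frac{256}{\varepsilon_{1}^{2}}\Big\rceil,\qquad
\varepsilon=\frac{\varepsilon_{1}}{32(s+1)^{2}},\qquad
n=\Big\lfloor\log\frac{d}{2(s+1)^{3}}\Big\rfloor.
\end{equation*}
Let $m$ and the gate $U_{0}$ be given by Theorem \ref{many} for $k=2$ and these
$n$ and $\varepsilon$. Since $\log s$ and $\log(1/\varepsilon)$ are
$O(\log(R\log d))$, we have
\begin{equation}
\log d-m=O\big(\log\log d\cdot\log(R\log d)\big).  \label{loss}
\end{equation}
If $n<2$ or $m<1$, then the bound claimed in Theorem \ref{main} is negative for
a large enough constant, and there is nothing to prove.
\smallskip

\textbf{Step 1.} \textit{Decomposition into blocks.} Put $M_{0}=(s+1)^{2}2^{n}$.
Each $D\in\{d,d'\}$ satisfies $D\geq2(s+1)M_{0}$, and so it can be written as
\begin{equation*}
D=sM_{1}+(s+1)M_{2},\qquad M_{1},M_{2}\geq M_{0}.
\end{equation*}
Indeed, choose $M_{2}\equiv D\pmod{s}$ with $M_{0}\leq M_{2}<M_{0}+s$. Then
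$D-(s+1)M_{2}$ is divisible by $s$ and is at least
$(s+1)M_{0}-s(s+1)\geq sM_{0}$. Accordingly
\begin{equation*}
\C^{D}=(\C^{s}\otimes\C^{M_{1}})\oplus(\C^{s+1}\otimes\C^{M_{2}}),
\end{equation*}
and $\C^{d'}\otimes\C^{d}$ is the direct sum of four blocks of the form
\begin{equation*}
(\C^{e'}\otimes\C^{M'})\otimes(\C^{e}\otimes\C^{M}),\qquad
e,e'\in\{s,s+1\},\quad M,M'\geq M_{0}.
\end{equation*}
The component of a product vector in each block is again a product vector.
\smallskip

\textbf{Step 2.} \textit{The gate on a block.} Call $w\in\{0,\dots,M-1\}$
\textit{regular} if $w<2^{n}\lfloor M/2^{n}\rfloor$. The regular basis vectors
span $\C^{\lfloor M/2^{n}\rfloor}\otimes(\C^{2})^{\otimes n}$, where the qubits
are the $n$ lowest binary digits of $w$. Let $T$ be the shift
$|w\rangle\mapsto|w+2^{n}\bmod M\rangle$. Make the same definitions for $M'$,
with shift $T'$. Number the Bell vectors of $\C^{e'}\otimes\C^{e}$ by
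$0\leq y<ee'$. On the block, $U$ first applies
\begin{equation*}
\sum_{y}[\beta_{y}]\otimes(T')^{y}\otimes T^{y}.
\end{equation*}
It then applies $U_{0}$ to the $n$ lowest digits of the two indices if both
indices are regular, and does nothing otherwise.

Besides $U_{0}$, this uses only reversible integer arithmetic and the Fourier
transforms of $\mathbb{Z}/s$ and $\mathbb{Z}/(s+1)$, which have exact circuits
of size polynomial in $\log s$ \cite{MZ}. Hence $U$ is explicit.
\smallskip

\textbf{Step 3.} \textit{The reduced state of the lowest digits.} A basis vector
of $\C^{d}$ is specified by a summand, a basis vector of $\C^{e}$ and an index
$w$. Splitting $w$ into $w\bmod2^{m}$ and $\lfloor w/2^{m}\rfloor$ gives an
isometric embedding
\begin{equation*}
\C^{d}\hookrightarrow X\otimes X',\qquad\dim X=2^{m},\qquad\dim X'\leq2d/2^{m},
\end{equation*}
where $X$ records $w\bmod2^{m}$ and $X'$ records everything else. For an
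operator $Y$ on $\C^{d'}\otimes\C^{d}$, let $\Lambda(Y)$ be the partial trace of
$UYU^{\dagger}$ onto $X$. We claim that
\begin{equation}
\|\Lambda([\Psi])-\tau\|_{1}\leq\varepsilon_{1}
\quad\text{for every product state }\Psi.  \label{claim}
\end{equation}

The gate $U$ preserves the blocks, and the label of the block is traced out. So
we may assume that $\Psi$ lies in one block. Write
$\Psi=\sum_{y}\beta_{y}\otimes\omega_{y}$. The Bell register is traced out as
well, so $\Lambda([\Psi])=\sum_{y}\Lambda([\beta_{y}\otimes\omega_{y}])$.

Let $\Pi_{y}$ project on the span of those $|w\rangle$ for which
$T^{y}|w\rangle$ is not regular. The indices that are not regular form an
interval of length less than $2^{n}$, and $ee'2^{n}\leq M$. Hence the $\Pi_{y}$
are mutually orthogonal. The same holds on the other side. By Lemma
\ref{bell}(2), replacing each $\omega_{y}$ by $\widetilde{\omega}_{y}$ changes
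\begin{equation*}
\Lambda([\Psi])-\tau
=\sum_{y}\big(\Lambda([\beta_{y}\otimes\omega_{y}])-\|\omega_{y}\|^{2}\tau\big)
\end{equation*}
by at most $8/\sqrt{s}\leq\varepsilon_{1}/2$ in trace norm.

The vector $((T')^{y}\otimes T^{y})\widetilde{\omega}_{y}$ is supported on pairs
of regular indices. It has Schmidt rank at most $s+1$, by Lemma \ref{bell}(1).
Decompose it according to the higher digits of the two indices, which $U_{0}$
does not touch and which are traced out. This produces vectors in
$(\C^{2})^{\otimes n}\otimes(\C^{2})^{\otimes n}$, each of Schmidt rank at most
$s+1$. Their squared norms, over all $y$ and all higher digits, add up to at
most one. By Theorem \ref{many} and Lemma \ref{polar}(2), their total
contribution has trace norm at most $16(s+1)^{2}\varepsilon=\varepsilon_{1}/2$.
This proves (\ref{claim}).
\smallskip

\textbf{Step 4.} \textit{The entropy.} Apply Lemma \ref{polar}(2) to the
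seminorm $\|\Lambda(Y)-\tr(Y)\tau\|_{1}$. For a unit vector $\Psi$ of Schmidt
rank at most $R$, it gives
\begin{equation*}
\|\Lambda([\Psi])-\tau\|_{1}\leq16R^{2}\varepsilon_{1}=1/\log d.
\end{equation*}
By (\ref{entropy}),
\begin{equation*}
E(U\Psi)\geq(m-2)-\log(2d/2^{m})=\log d-2(\log d-m)-3.
\end{equation*}
In view of (\ref{loss}), Theorem \ref{main} is proved.

\appendix

\section{Proofs\label{proofs}}

\subsection{Proof of Lemma \ref{weights}\label{Pweights}}

If the sum of $p'$ is less than $\eta$, the bound is immediate. Otherwise let
$b$ be distributed proportionally to $p'$. It takes no value with probability
larger than $\theta/\eta$. For $z\in\{0,1\}^{\ell}$ put
\begin{equation*}
A_{z}=\big\{a:\ \Pr\nolimits_{b}[\Ext(a,b)=z]>2^{-\ell}+\eta^{2}\big\}.
\end{equation*}
Suppose that $p(A_{z})\geq\eta$, and draw $a\in A_{z}$ proportionally to $p$,
independently of $b$. Then $a$ takes no value with probability larger than
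$\theta/\eta$, while $\Ext(a,b)=z$ with probability larger than
$2^{-\ell}+\eta^{2}$. This contradicts Theorem \ref{Bou}. Hence the union of the
sets $A_{z}$ has $p$-weight at most $2^{\ell}\eta$. For $a$ outside this union,
\begin{equation*}
\sum_{b}p'(b)\,g\big(a,\Ext(a,b)\big)\leq(2^{-\ell}+\eta^{2})\sum_{z}g(a,z)
\leq\delta+2^{\ell}\eta^{2}.
\end{equation*}
Summing over $a$ gives the first assertion. The hypothesis of Theorem \ref{Bou}
is symmetric in the two sources, so the second follows in the same way.

\subsection{Proof of Lemma \ref{polar}\label{Ppolar}}

We have
$[\omega]=\sum_{i,j}|u_{i}\rangle\langle u_{j}|\otimes|v_{i}\rangle\langle v_{j}|$.
Moreover,
\begin{equation*}
|u_{i}\rangle\langle u_{j}|
=\sum_{\zeta^{4}=1}\zeta\,\Big[\frac{u_{i}+\zeta u_{j}}{2}\Big],
\qquad
\Big[\frac{u_{i}+\zeta u_{j}}{2}\Big]\leq\frac{[u_{i}]+[u_{j}]}{2}\leq\rho,
\end{equation*}
and likewise for the $v_{j}$. This proves (1). For (2), use the Schmidt
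decomposition to write the state with $\|u_{j}\|,\|v_{j}\|\leq1$, and apply (1)
with $\rho$ and $\rho'$ equal to the identity. Each term is a pure product state
multiplied by a scalar of modulus at most one.

\subsection{Proof of Lemma \ref{cubic}\label{Pcubic}}

For a fixed $y$ the vectors $F_{y}^{\dagger}|a\rangle$ are orthonormal. Let
$y\neq y'$. The $\F_{2}$-linear form $(a+a')\cdot x$ equals $\Tr(hx)$ for some
$h\in\F_{2^{L}}$, and therefore
\begin{equation*}
\big|\langle a'|F_{y'}F_{y}^{\dagger}|a\rangle\big|
=2^{-L}\Big|\sum_{x\in\F_{2^{L}}}(-1)^{\Tr((y+y')x^{3}+hx)}\Big|
\leq2\cdot2^{-L/2}.
\end{equation*}
Here we used Weil's bound: a non-trivial additive character, summed over the
values of a polynomial of degree $j$ prime to the characteristic on a field with
$Q$ elements, gives at most $(j-1)\sqrt{Q}$ in absolute value
\cite[Theorem 5.38]{LN}.

For each $y$ at most $1/\theta=\eta2^{L/2}$ outcomes are heavy. Consider the
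Gram matrix of the vectors $F_{y}^{\dagger}|a\rangle$, where $y\in\mathcal{Y}$
and $a$ is heavy for $y$. The absolute values in each of its rows add up to at
most
\begin{equation*}
1+|\mathcal{Y}|\,\eta2^{L/2}\cdot2\cdot2^{-L/2}=1+2|\mathcal{Y}|\eta\leq2.
\end{equation*}
So its norm is at most $2$. It has the same non-zero eigenvalues as
$\sum_{y\in\mathcal{Y}}\Pi_{y}$.

\subsection{Proof of Lemma \ref{defect}\label{Pdefect}}

Write $\Delta(\rho)=\sum_{x}p(x)\,\sigma_{x}\otimes|x\rangle\langle x|$, with a
probability distribution $p$ and states $\sigma_{x}$ on $J_{I}$. Put
$\widetilde{\rho}=2^{-m|I|}\sum_{x}\sigma_{x}\otimes|x\rangle\langle x|$. The
triangle inequality gives $\|\rho-\widetilde{\rho}\|_{1}\leq\nu_{I}(\rho)$. Both
assertions follow, because $\tr_{J_{I}}\widetilde{\rho}=\tau$ and
$\widetilde{\rho}\leq2^{-m|I|}$.

\subsection{Proof of Lemma \ref{cauchy}\label{Pcauchy}}

Let $\sigma_{I}=\bigotimes_{i\in I}\sigma_{i}$. Let $P$ be the distribution of
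the outcome $x'=(x_{j})_{j\notin I}$ when the remaining registers $X_{j}$ are
measured in the states $\sigma_{j}$. Let $\Gamma_{I}$ be the part of $\Gamma$
which involves only pairs inside $I$. The reduced state on $W_{I}$ after the
gate is
\begin{equation}
\Gamma_{I}\Big(\sum_{x'}P(x')\,Z_{x'}\sigma_{I}Z_{x'}\Big)\Gamma_{I}^{\dagger},
\label{reduced}
\end{equation}
where
\begin{equation*}
Z_{x'}|x\rangle=(-1)^{\Tr\sum_{i\in I}x_{i}(Ax')_{i}}|x\rangle,\qquad
A=\Big(\frac{1}{t_{i}+t_{j}}\Big)_{i\in I,\,j\notin I}.
\end{equation*}
All square submatrices of the Cauchy matrix $A$ are invertible. Since
$|I|\leq k-|I|$, the map $x'\mapsto Ax'$ is onto $\F_{2^{m}}^{I}$. If $P$ is
replaced by the uniform distribution, then $Ax'$ is uniform. The trace form is
non-degenerate, so in that case (\ref{reduced}) becomes
$\Gamma_{I}\Delta(\sigma_{I})\Gamma_{I}^{\dagger}=\Delta(\sigma_{I})$.

The total variation distance between product distributions is at most the sum of
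the distances between their factors. Hence (\ref{reduced}) differs from
$\Delta(\sigma_{I})$ by at most $2\sum_{j\notin I}f(\sigma_{j})$ in trace norm,
and $\nu_{I}(\Delta(\sigma_{I}))\leq2\sum_{i\in I}f(\sigma_{i})$. The lemma now
follows from (\ref{four}).

\subsection{Proof of Lemma \ref{bell}\label{Pbell}}

Write $\psi=\sum_{j}|j\rangle\otimes\psi_{j}$ and
$\phi=\sum_{j}|j\rangle\otimes\phi_{j}$. Then $\rho=\sum_{j}[\psi_{j}]$,
$\rho'=\sum_{j}[\phi_{j}]$ and
\begin{equation*}
\omega_{y}=\frac{1}{\sqrt{s}}\sum_{j=0}^{s-1}e^{-2\pi\mathrm{i}y_{1}j/s}\,
\psi_{j}\otimes\phi_{j+y_{2}\bmod s'}.
\end{equation*}
This proves (1).

For (2), put $\kappa_{y}=\tr_{\mathcal{H}}[\Pi_{y}\psi]$ and
$\kappa'=\tr_{\mathcal{H}'}[\phi]$. These are positive operators on $\C^{s}$ and
$\C^{s'}$, and $\kappa'\leq1$. Both reduced states of $\beta_{y}$ are at most
$1/s$. Therefore
\begin{equation*}
\|(\Pi_{y}\otimes1)\omega_{y}\|^{2}
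=\langle\beta_{y}|\kappa_{y}\otimes\kappa'|\beta_{y}\rangle
\leq\langle\beta_{y}|\kappa_{y}\otimes1|\beta_{y}\rangle
\leq\frac{\tr\kappa_{y}}{s}=\frac{\tr(\Pi_{y}\rho)}{s}.
\end{equation*}
The sum over $y$ is at most $2/s$, and the same argument applies to $\Pi'_{y}$.
Since $1-(1-\Pi_{y})\otimes(1-\Pi'_{y})\leq\Pi_{y}\otimes1+1\otimes\Pi'_{y}$, we
obtain
\begin{equation*}
\sum_{y}\|\omega_{y}-\widetilde{\omega}_{y}\|^{2}\leq4/s.
\end{equation*}
Finally,
$\|[\omega_{y}]-[\widetilde{\omega}_{y}]\|_{1}
\leq2\|\omega_{y}\|\,\|\omega_{y}-\widetilde{\omega}_{y}\|$
and $\sum_{y}\|\omega_{y}\|^{2}=1$. The Cauchy--Schwarz inequality gives (2).

\subsection{Proof of Lemma \ref{circuit}\label{Pcircuit}}

The fields $\F_{2^{L}}$ and $\F_{2^{m}}$ can be constructed in deterministic
polynomial time \cite{Sh}. A diagonal sign which is computable in polynomial
time is applied by computing it reversibly into the workspace, applying a phase
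and uncomputing. This covers $\Gamma$.

For $U_{1}$, pass from the Bell basis to the computational basis by a
subtraction modulo $2^{r}$ and a Fourier transform on $r$ qubits. Then apply the
signs $(-1)^{\Tr(yx^{3})}$ and the Hadamard gates to $S_{1}$ and $S_{2}$, and
undo the change of basis.

For $U_{2}$, compute $z=\Ext(a,b)$ and the description of a circuit for $V_{z}$
into the workspace. Run this circuit on each $W_{i}$, under the control of its
description, and uncompute. The last operation clears the workspace, because $a$
and $b$ have not changed.

\end{document}
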